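\documentclass[10pt,a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\setlength{\parskip}{3mm}

\title{On the lower rank of hereditarily just infinite profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}The lower rank of a profinite group is the least $r$ for which it has arbitrarily small $r$-generator open subgroups. It has been an open problem whether a hereditarily just infinite profinite group can have finite lower rank greater than $3$. We show that every integer $r \geq 2$ occurs, and that it occurs for a pro-$\{p,q\}$ group, given any two distinct primes $p$ and $q$. We also obtain examples of lower rank $r$ in which $r$ random elements almost surely generate an open subgroup, and examples in which the small $r$-generator open subgroups can be taken to be normal.\end{abstract}

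\begin{defn}Subgroups of profinite groups are taken to be closed and generation is meant topologically; $d(G)$ is the least number of generators of $G$. An infinite profinite group is \emph{just infinite} if its non-trivial normal subgroups are all open, and \emph{hereditarily just infinite} if each of its open subgroups is just infinite. The \emph{lower rank} of $G$ is the least $r$ such that every neighbourhood of $1$ contains an open subgroup $H$ with $d(H) \leq r$, or $\infty$ if there is no such $r$. A module is \emph{multiplicity-free} if it is a direct sum of pairwise non-isomorphic irreducible modules.\end{defn}

The lower rank goes back to Lubotzky and Mann (\cite{LM}). For a compact $p$-adic analytic group it is the number of generators of the Lie algebra, so it is $1$ for $\bZ_p$ and $2$ in the semisimple case. Lubotzky and Shalev (\cite{LS}) found pro-$p$ groups of finite lower rank that are not $p$-adic analytic, and Barnea (\cite{Bar}) sharpened their bounds for groups over $\bF_p[[t]]$. At the other extreme, the methods of Ershov and Jaikin-Zapirain (\cite{EJ}) give hereditarily just infinite pro-$p$ groups of infinite lower rank. As far as we know, every finite value obtained so far for a hereditarily just infinite group is at most $3$. For the problem of finding larger values, see \cite{Bar} and the paper of Klopsch and Vannacci (\cite{KV}), which determines the lower rank of a direct product of such groups from its factors.

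We solve this problem by showing that there is no restriction on the lower rank at all (Theorem \ref{main}). Variants of the construction control random generation (Theorem \ref{random}) and the generation of open normal subgroups (Theorem \ref{normal}). The last variant uses non-abelian composition factors, and it cannot be replaced by a prosoluble one of the same kind (Proposition \ref{soluble}). None of our groups is virtually pro-$p$, and we do not settle the problem within the class of pro-$p$ groups.

\begin{thm}\label{main}Let $r \geq 2$ be an integer and let $\pi$ be a set of at least two primes. Then there is a hereditarily just infinite prosoluble group $G$ with the following properties:
\begin{enumerate}[(i)] \itemsep0pt
\item every neighbourhood of $1$ in $G$ contains an open subgroup generated by $r$ elements;
\item no open subgroup of $G$ is generated by fewer than $r$ elements;
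\item the primes dividing the order of any open subgroup of $G$ are exactly those in $\pi$.
\end{enumerate}
In particular, the hereditarily just infinite profinite groups of lower rank $r$ include continuum many groups, no two of which have isomorphic open subgroups.\end{thm}

Like the groups of Wilson (\cite{Wil}), $G$ will be a limit of iterated split extensions. Two kinds of extension alternate. The first adds a module that is already multiplicity-free for a very small $2$-generator subgroup, and this is the source of (i). The second adds many copies of a single irreducible module. High powers of a chief factor were used by Lucchini (\cite{Luc}) to obstruct random generation of a just infinite group. Here the repeated module remains irreducible on restriction to a small normal subgroup, so it demands the same number of generators of every subgroup above that one. This is what allows (i) and (ii) to hold together.

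Generators will be counted with the following case of a formula of Gasch\"utz (\cite{Gas}), for which we include a proof.

\begin{lem}\label{lift}Let $K = \langle k_1,\dots,k_s\rangle$ be a finite group acting on a finite abelian $\ell$-group $W$, where $\ell$ is prime. Suppose $[W,Z]=W$ for some $Z \unlhd K$ of order prime to $\ell$. Suppose also that $W/\ell W \cong \bigoplus_i V_i^{m_i}$, where the $V_i$ are pairwise non-isomorphic irreducible $\bF_\ell K$-modules. Write $E_i = \End_K(V_i)$ and $d_i = \dim_{E_i}V_i$. Then the proportion of $(w_1,\dots,w_s) \in W^s$ such that $w_1k_1,\dots,w_sk_s$ generate $W \rtimes K$ is
\[ \prod_i \prod_{j=0}^{m_i-1}\bigl(1-|E_i|^{\,j-(s-1)d_i}\bigr). \]
It is non-zero if and only if $m_i \leq (s-1)d_i$ for all $i$.\end{lem}

\begin{proof}Since $\ell W = \Phi(W) \leq \Phi(W\rtimes K)$, we may assume $\ell W=0$. Let $H$ be generated by the elements $w_tk_t$. Then $H \cap W$ is a submodule, so $H$ is proper if and only if $\phi(H \cap W)=0$ for some $i$ and some non-zero $\phi \in \Hom_K(W,V_i)$. This equation says that the elements $\phi(w_t)k_t$ generate a complement to $V_i$ in $V_i \rtimes K$. Coprime action gives $C_{V_i}(Z)=0$ and $H^1(Z,V_i)=0$, so $H^1(K,V_i)=0$ and all complements are conjugate. The equation therefore holds exactly when $(\phi(w_1),\dots,\phi(w_s))$ lies in
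\[ B_i = \{(v-k_1v,\dots,v-k_sv) \mid v \in V_i\}, \]
an $E_i$-subspace of $V_i^s$ of dimension $d_i$. Thus $H = W \rtimes K$ if and only if each of the $E_i$-linear maps
\[ \Hom_K(W,V_i) \rightarrow V_i^s/B_i, \qquad \phi \mapsto (\phi(w_1),\dots,\phi(w_s)) + B_i \]
is injective. The $m_i$ projections form a basis of the domain, so for uniformly random $w_1,\dots,w_s$ these maps are independent and uniformly distributed. The formula is the probability that for each $i$, a sequence of $m_i$ random vectors in $E_i^{(s-1)d_i}$ is linearly independent.\end{proof}

\begin{cor}\label{mfree}Let $K$, $W$ and $Z$ be as in the first two sentences of Lemma \ref{lift}, with $s \geq 2$. If $W/\ell W$ is a multiplicity-free $Z$-module with $c$ irreducible summands, then the proportion in Lemma \ref{lift} is at least $(1-1/\ell)^c$.\end{cor}

\begin{proof}The group $K$ permutes the $c$ summands. The sums over its orbits are irreducible $K$-modules, no two of them isomorphic, so Lemma \ref{lift} applies with all $m_i=1$.\end{proof}

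\begin{defn}\label{mods}Let $A$ be a finite group acting on a set $\Omega$, let $M \unlhd A$, and let $p$ be a prime. We shall need the following condition on $(A,M,\Omega)$:

$(*)_p$ The action of $A$ is faithful and $|\Omega| \geq 3$. The subgroup $M$ is transitive and has order prime to $p$, and the permutation module $\bF_p^\Omega$ is multiplicity-free for $M$.

Assume $(*)_p$. Given $e \geq 1$, let $Y$ be the $A$-module of functions $\Omega \rightarrow \bZ/p^e\bZ$ whose values sum to zero, and write $\eps_\omega$ for evaluation at $\omega \in \Omega$. Let $X$ be an $A$-orbit of homomorphisms $Y \rightarrow \bZ/p^e\bZ$, where $(g\chi)(y) = \chi(g^{-1}y)$. Say a subgroup $Z \leq Y$ \emph{separates} $X$ if the restrictions to $Z$ of the members of $X$ are surjective and have pairwise distinct kernels.

Given a prime $q \neq p$, let $\bF = \bF_q(\zeta)$, where $\zeta$ has order $p^e$. Let $V(X)$ be the $\bF$-space with basis $\{v_\chi \mid \chi \in X\}$, on which $Y \rtimes A$ acts $\bF$-linearly by
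\[ y v_\chi = \zeta^{\chi(y)}v_\chi \quad (y \in Y), \qquad g v_\chi = v_{g\chi} \quad (g \in A). \]
We regard $V(X)$ as a module over $\bF_q$.\end{defn}

Since $|\Omega|$ divides $|M|$, it is prime to $p$, so $Y$ contains no non-zero constant function. Hence $C_Y(M)=0$ and $[Y,M]=Y$. Also $Y/pY$ is isomorphic to a submodule of $\bF_p^\Omega$, and so is multiplicity-free for $M$. If $Z$ separates $X$, then the lines $\bF v_\chi$ are non-trivial irreducible $\bF_qZ$-modules with distinct kernels. In this case $V(X)$ is multiplicity-free for $Z$ and $[V(X),Z]=V(X)$.

\begin{lem}\label{points}Assume $(*)_p$, and take $e=1$ and $X = \{\eps_\omega \mid \omega \in \Omega\}$. Then $Y$ separates $X$, and $Y \rtimes A$ acts faithfully on $V(X)$. If $YM \leq K \leq YA$, then $V(X)$ is an irreducible $\bF_qK$-module with endomorphism field $\bF$, over which it has dimension $|\Omega|$.\end{lem}

\begin{proof}As $|\Omega| \geq 3$, an element of $Y$ can take arbitrary values at two given points, so $Y$ separates $X$. If $yg$ acts trivially, then $g$ fixes every line $\bF v_\chi$, so $g=1$, and then all values of $y$ are zero. A $K$-submodule is a sum of some of these lines, and $M$ permutes them transitively, so $V(X)$ is irreducible. An endomorphism commuting with $Y$ acts on each line by an element of $\bF$. If it also commutes with $M$, these elements are equal.\end{proof}

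\begin{lem}\label{regular}Assume $(*)_p$. Then $e$ and $X$ can be chosen, independently of $q$, so that $A$ acts regularly on $X$, some $2$-generator subgroup of $Y$ separates $X$, and $Y \rtimes A$ acts faithfully on $V(X)$.\end{lem}

\begin{proof}Let $\Lambda$ be the module of functions $\Omega \rightarrow \bZ_p$ with sum zero, let $\Lambda^*$ be its $\bZ_p$-dual, and fix $\omega_0 \in \Omega$. Let $U$ be the set of $(\chi,a,b) \in \Lambda^* \times \Lambda \times \Lambda$ such that $\chi \equiv \eps_{\omega_0}$ modulo $p$, and such that at every point of $\Omega$ at least one of $a$ and $b$ takes a unit value. Then $U$ is open. It is non-empty, since we can take $a$ equal to $1$ away from one point and $b$ equal to $1$ away from another.

For distinct $g,h \in A$, consider the polynomial function
\[ \Delta_{g,h}(\chi,a,b) = (g\chi)(a)\,(h\chi)(b) - (g\chi)(b)\,(h\chi)(a). \]
There is a point $\omega$ with $g\omega \neq h\omega$, and $\eps_{g\omega}$ and $\eps_{h\omega}$ are linearly independent on $\Lambda$. Taking $\chi = \eps_\omega$ shows that $\Delta_{g,h}$ is not identically zero. The product of these polynomials therefore does not vanish identically on $U$. Choose $(\chi,a,b) \in U$ at which they are all non-zero, and choose $e$ so that $p^e$ divides none of their values there. Now reduce modulo $p^e$ and let $X$ be the orbit of $\chi$.

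We have $g\chi \equiv \eps_{g\omega_0}$ modulo $p$, so each $g\chi$ is surjective on $\langle a,b\rangle$. Two surjections onto $\bZ/p^e\bZ$ with the same kernel are proportional, which for $g\chi$ and $h\chi$ would force $\Delta_{g,h}(\chi,a,b)=0$. Thus $X$ is a regular orbit and $\langle a,b\rangle$ separates it. Finally, $g\chi$ agrees with $\eps_{g\omega_0}$ on the elements of $Y$ of order $p$, so the kernels of the members of $X$ intersect trivially. Faithfulness follows as in Lemma \ref{points}.\end{proof}

\begin{defn}\label{tower}Fix $r \geq 2$. An \emph{$r$-tower} is a sequence of triples $(G_n,M_n,\Omega_n)$ obtained as follows. The group $G_0=M_0$ is cyclic of order $q_0^2$ for a prime $q_0$, and acts regularly on $\Omega_0$. Each later triple comes from its predecessor by a step of one of three types.

For a step of type A or B, choose a prime $p_n$ such that $(G_{n-1},M_{n-1},\Omega_{n-1})$ satisfies $(*)_{p_n}$, and a prime $q_n \neq p_n$. Apply Definition \ref{mods} to these data.
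\begin{enumerate}[(A)] \itemsep0pt
\item Take $e_n$, $Y_n$ and $X_n$ as in Lemma \ref{regular}, and set $M_n = V(X_n)$.
\item Take $e_n=1$, $Y_n$ and $X_n$ as in Lemma \ref{points}, and let $M_n$ be the direct sum of $(r-2)|\Omega_{n-1}|+1$ copies of $V(X_n)$.
\end{enumerate}
In both cases set $L_n = Y_n \rtimes G_{n-1}$ and $G_n = M_n \rtimes L_n$, and let $\Omega_n$ be the set $M_n$ with the affine action of $G_n$.

For a step of type C, choose $k \geq 5$ such that $M_n = \Alt(k)^{\Omega_{n-1}}$ is generated by two elements. Let $G_n = M_n \rtimes G_{n-1}$ be the wreath product, in its product action on $\Omega_n = \{1,\dots,k\}^{\Omega_{n-1}}$.

The \emph{limit} of the tower is $G = \varprojlim G_n$. Write $N_n$ for the kernel of $G \rightarrow G_n$, and for $H \leq G$ write $H_n$ for the image of $H$ in $G_n$.\end{defn}

A step of each type is always available. At the start, and after a step of type A or B, the action on $\Omega_n$ is faithful and $M_n$ is a regular abelian $q_n$-group. For $p \neq q_n$ the algebra $\bF_pM_n$ is a product of fields, so $(*)_p$ holds. After a step of type C, condition $(*)_p$ holds for all $p>k$. Indeed $\bF_p^k$ is then the sum of two non-isomorphic absolutely irreducible $\Alt(k)$-modules, and $\bF_p^{\Omega_n}$ is the outer tensor product of copies of it. Finally, by a theorem of Hall (\cite{Hal}), a power $S^m$ of a non-abelian finite simple group is generated by two elements whenever $m$ is at most the number of $\mathrm{Aut}(S)$-orbits of generating pairs of $S$. For $S=\Alt(k)$ this number tends to infinity with $k$ (\cite{Dix}). Steps of type C will only be used for Theorem \ref{normal}.

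The proof of part (i) below passes from one layer to the next by taking commutators, in the manner of Reid's lemma on critical pairs (\cite{ReiH} Lemma 4).

\begin{prop}\label{limit}Let $G$ be the limit of an $r$-tower with infinitely many steps of type A and infinitely many of type B.
\begin{enumerate}[(i)] \itemsep0pt
\item $G$ is hereditarily just infinite.
\item Every open subgroup $H$ of $G$ has $d(H) \geq r$.
\item If $M_n \leq K \leq G_n$ and $d(K) \leq r$, then the preimage of $K$ in $G$ is generated by $r$ elements.
\end{enumerate}\end{prop}

\begin{proof}(i) Clearly $G$ is infinite. Let $T$ be a non-trivial subgroup normalised by some $N_j$; we must show that $T$ is open. Choose a step $n>j$ of type A such that $T_{n-1} \neq 1$, and take $t \in T_n$ with non-trivial image in $G_{n-1}$. As $M_nY_n$ normalises $T_n$, the intersection $T_n \cap M_n$ is a $Y_n$-submodule containing $tv_\chi - v_\chi$ for every $\chi \in X_n$. Since $Y_n$ separates $X_n$, this submodule is a sum of some of the lines $\bF v_\chi$. The action on $X_n$ is regular, so $t$ moves every line, and $tv_\chi-v_\chi$ has a non-zero component in $\bF v_\chi$. Hence $T_n \geq M_n$.

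Now suppose $i>n$ and $T_{i-1} \geq M_{i-1}$. If step $i$ is of type A or B, then the image of $T$ in $L_i$ is normalised by $Y_i$, so it contains $[Y_i,M_{i-1}]=Y_i$. In the same way $T_i$ contains $[M_i,Y_i]=M_i$. If step $i$ is of type C, then $T_i \cap M_i$ is normal in $M_i$ and contains $[M_i,T_i]$. It is non-trivial, and $T_i$ permutes the simple factors transitively, so again $T_i \geq M_i$. In every case $T_i$ contains the kernel of $G_i \rightarrow G_{i-1}$. By induction $T_i$ is the full preimage of $T_n$ for all $i>n$. As $T$ is closed, it contains $N_n$.

(ii) Choose a step $n$ of type B such that $H \geq N_{n-2}$. Then $H_n = M_n \rtimes K$, where $Y_nM_{n-1} \leq K \leq L_n$. If $H_n$ is generated by $s$ elements, then Lemmas \ref{lift} and \ref{points}, with $Z=Y_n$, give
\[ (r-2)|\Omega_{n-1}|+1 \leq (s-1)|\Omega_{n-1}|. \]
Hence $s \geq r$.

(iii) An inverse limit of finite $r$-generator groups under surjective maps is generated by $r$ elements. By induction it is therefore enough to show that if $M_{i-1} \leq K \leq G_{i-1}$ and $d(K) \leq r$, then the preimage of $K$ in $G_i$ is generated by $r$ elements.

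Suppose step $i$ is of type A or B. Corollary \ref{mfree}, with $W=Y_i$ and $Z=M_{i-1}$, gives $d(Y_iK) \leq r$. Now take $W=M_i$ and $Z=Y_i$. We obtain $d(M_iY_iK) \leq r$ from Corollary \ref{mfree} for type A, and from Lemmas \ref{lift} and \ref{points} for type B.

Suppose step $i$ is of type C. As $K$ is faithful and transitive on $\Omega_{i-1}$, the only minimal normal subgroup of $M_iK$ is $M_i$. Lucchini and Menegazzo (\cite{LMe}) proved that a non-cyclic finite group $F$ with a unique minimal normal subgroup $M$ satisfies $d(F) = \max\{2,d(F/M)\}$. Thus $d(M_iK) \leq r$.\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]Choose a sequence $q_0,p_1,q_1,p_2,q_2,\dots$ of primes in $\pi$, in which consecutive terms are distinct and every member of $\pi$ occurs infinitely often. With these primes, form an $r$-tower whose odd steps are of type A and whose even steps are of type B. Its limit $G$ is prosoluble and satisfies (iii). By Proposition \ref{limit}, it is hereditarily just infinite and satisfies (ii).

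Let $n$ be odd, and let $Z$ be a $2$-generator subgroup of $Y_n$ that separates $X_n$. Corollary \ref{mfree}, with $K=Z$ and $W=M_n$, shows that $d(M_nZ) \leq 2$. By Proposition \ref{limit}(iii), the preimage of $M_nZ$ in $G$ is generated by $r$ elements. This preimage is open and lies in $N_{n-1}$, which proves (i).\end{proof}

Suppose $r$ independent Haar-random elements of a profinite group almost surely generate an open subgroup. Then the lower rank is at most $r$, because the $r$-tuples in any open subgroup form a set of positive measure. This probabilistic property was studied by Mann (\cite{Man}), and for semisimple groups over local fields by Barnea and Larsen (\cite{BL}). It holds in our construction if the primes increase quickly enough.

\begin{thm}\label{random}For every integer $r \geq 2$ there is a hereditarily just infinite prosoluble group, with finite abelian Sylow subgroups, in which $r$ random elements generate an open subgroup with probability $1$, while $r-1$ elements never do.\end{thm}

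\begin{proof}Again take odd steps of type A and even steps of type B. At step $n$, choose a prime $p_n > 2^n|G_{n-1}|^2$, then $e_n$, and then a prime $q_n \equiv 1$ modulo $p_n^{e_n}$. Thus $\bF = \bF_{q_n}$ and $q_n>p_n$. No prime is used twice, so the Sylow subgroups of the limit $G$ are finite and abelian. By Proposition \ref{limit}, it remains to show that the subgroup $H$ generated by a random $r$-tuple is almost surely open. Write $H'_n$ for the image of $H$ in $L_n$. Conditional on the image of the tuple in one of the groups $G_0,L_1,G_1,L_2,\dots$, its image in the next is a uniformly random lift. The next two estimates are conditional on the image of the tuple in $G_{n-1}$.

First suppose $H_{n-1} \geq M_{n-1}$. By Corollary \ref{mfree}, the probability that $H'_n$ does not contain $Y_n$ is at most $|\Omega_{n-1}|/p_n \leq 2^{-n}$. Given that it does, the probability that $H_n$ does not contain $M_n$ is at most $|G_{n-1}|/q_n$ for type A, by Corollary \ref{mfree}, and at most $2q_n^{-|\Omega_{n-1}|}$ for type B, by Lemmas \ref{lift} and \ref{points}. Both bounds are at most $2^{-n}$. So $H_n \geq M_nY_n$ with probability at least $1-2^{1-n}$.

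Next let $n$ be odd, and make no assumption on $K=H_{n-1}$. Set $Z = H'_n \cap Y_n$, which is a $K$-submodule of $Y_n$. Given a non-zero homomorphism $\psi: Y_n \rightarrow \bZ/p_n^{e_n}\bZ$, fix a maximal $K$-submodule $Y'$ of $Y_n$ containing $\bigcap_{k \in K}k(\ker\psi)$, and set $U = Y_n/Y'$. If $\psi(Z)=0$ then $Z \leq Y'$, so the image of $H'_n$ in $U \rtimes K$ is a complement to $U$. As $p_n$ does not divide $|K|$, there are at most $|U|$ complements, and each contains just one of the $|U|^r$ lifts of the tuple. Hence $\psi(Z)=0$ has probability at most $|U|^{1-r} \leq 1/p_n$.

Apply this to the members of $X_n$ and their non-zero differences, at most $|G_{n-1}|^2$ homomorphisms in all. With probability at least $1-2^{-n}$, the restrictions to $Z$ of the members of $X_n$ are distinct and non-zero. Since $\bF=\bF_{q_n}$, the module $M_n$ is then multiplicity-free for $Z$, and $[M_n,Z]=M_n$. Corollary \ref{mfree} now applies to the action of $H'_n$ on $M_n$. Altogether $H_n \geq M_n$ with probability at least $1-2^{1-n}$.

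Use the second estimate at an odd step $n$ and the first at all later steps. This shows that $H \geq N_n$ with probability at least $1-\sum_{i \geq n}2^{1-i}$, which tends to $1$ as $n$ increases.\end{proof}

One can also ask for the small $r$-generator open subgroups to be normal.

\begin{thm}\label{normal}For every integer $r \geq 2$ there is a hereditarily just infinite profinite group that has a base of neighbourhoods of $1$ consisting of $r$-generator open normal subgroups, and has no open subgroup generated by fewer than $r$ elements.\end{thm}

\begin{proof}Let $G$ be the limit of an $r$-tower with infinitely many steps of each of the three types, so that Proposition \ref{limit} applies. If step $n$ is of type C, then $d(M_n)=2$ and the preimage of $M_n$ in $G$ is $N_{n-1}$. Hence $d(N_{n-1})=r$ for infinitely many $n$.\end{proof}

To see that the groups of Theorems \ref{main} and \ref{random} cannot have this stronger property, we use the following finiteness theorem.

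\begin{thm}[Reid \cite{ReiS} Theorem A]\label{obl}In a just infinite profinite group, only finitely many normal subgroups fail to lie in a given open subgroup.\end{thm}

\begin{prop}\label{soluble}Let $G$ be a just infinite prosoluble group that is not virtually pro-$p$ for any prime $p$, and let $d$ be a positive integer. Then only finitely many open normal subgroups of $G$ are generated by $d$ elements.\end{prop}

\begin{proof}Write $R^*$ for the smallest normal subgroup of $R$ with pronilpotent quotient. No open normal subgroup $R$ of $G$ is pronilpotent, since a non-trivial Sylow subgroup of $R$ would be normal in $G$ and hence open. So $R^*$ and all terms $R^{(i)}$ of the derived series of $R$ are non-trivial, and therefore open. By Zassenhaus's theorem, there is a number $k$ bounding the derived length of the soluble linear groups of degree at most $d$ over all fields. Set $D = (G^{(k)})^*$. By Theorem \ref{obl}, it suffices to rule out an open normal subgroup $N \leq D^{(k)}$ of $G$ with $d(N) \leq d$.

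Let $P$ be the largest pro-$p$ quotient of such an $N$, for any prime $p$. Then $G^{(k)}$ acts trivially on $P/\Phi(P)$, so it induces a pro-$p$ group of automorphisms of $P$, and so $D$ acts trivially on $P$. Thus $[N,D] \leq N^*$. In particular $N/N^*$ is a finite abelian group.

Choose a chief factor of $D$ of the form $V=N^*/B$. It is an elementary abelian $\ell$-group for some prime $\ell$. The action of $N$ on $V$ is non-trivial, as otherwise $N/B$ would be nilpotent, and it commutes with the action of $D$. By Schur's lemma, the image of $N$ generates a subfield $E$ of $\End_D(V)$, and $D$ acts $E$-linearly on $V \cong E^m$. As an $N$-module, $V$ is the sum of $m$ copies of the irreducible module $E$, whose endomorphism field is $E$.

The Hall $\ell'$-subgroup $Z$ of $N/N^*$ acts on $V$ by scalars, not all trivial. Hence $H^i(Z,V)=0$ for all $i \geq 0$, so $H^2(N/N^*,V)=0$ and $N/B \cong V \rtimes N/N^*$. Lemma \ref{lift} now gives $m \leq d-1$. It follows that $D^{(k)}$ acts trivially on $V$, which is impossible since $N \leq D^{(k)}$.\end{proof}

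\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Bar} Y. Barnea, Generators of simple Lie algebras and the lower rank of some pro-$p$ groups, \emph{Comm. Algebra} 30 (2002), 1293--1303.

\bibitem{BL} Y. Barnea and M. Larsen, Random generation in semisimple algebraic groups over local fields, \emph{J. Algebra} 271 (2004), 1--10.

\bibitem{Dix} J. D. Dixon, The probability of generating the symmetric group, \emph{Math. Z.} 110 (1969), 199--205.

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, Groups of positive weighted deficiency and their applications, \emph{J. Reine Angew. Math.} 677 (2013), 71--134.

\bibitem{Gas} W. Gasch\"utz, Die Eulersche Funktion endlicher aufl\"osbarer Gruppen, \emph{Illinois J. Math.} 3 (1959), 469--476.

\bibitem{Hal} P. Hall, The Eulerian functions of a group, \emph{Quart. J. Math.} 7 (1936), 134--151.

\bibitem{KV} B. Klopsch and M. Vannacci, The lower rank of direct products of hereditarily just infinite groups, arXiv:1603.05383.

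\bibitem{LM} A. Lubotzky and A. Mann, Powerful $p$-groups. II. $p$-adic analytic groups, \emph{J. Algebra} 105 (1987), 506--515.

\bibitem{LS} A. Lubotzky and A. Shalev, On some $\Lambda$-analytic pro-$p$ groups, \emph{Israel J. Math.} 85 (1994), 307--337.

\bibitem{Luc} A. Lucchini, A 2-generated just-infinite profinite group which is not positively generated, \emph{Israel J. Math.} 141 (2004), 119--123.

\bibitem{LMe} A. Lucchini and F. Menegazzo, Generators for finite groups with a unique minimal normal subgroup, \emph{Rend. Sem. Mat. Univ. Padova} 98 (1997), 173--191.

\bibitem{Man} A. Mann, Positively finitely generated groups, \emph{Forum Math.} 8 (1996), 429--459.

\bibitem{ReiS} C. D. Reid, On the structure of just infinite profinite groups, \emph{J. Algebra} 324 (2010), 2249--2261.

\bibitem{ReiH} C. D. Reid, On (hereditarily) just infinite profinite groups that are not virtually pro-$p$, arXiv:1010.3979.

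\bibitem{Wil} J. S. Wilson, Large hereditarily just infinite groups, \emph{J. Algebra} 324 (2010), 248--255.

\end{thebibliography}

\end{document}
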